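\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
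\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Euler characteristics of $\ZZ$-constructible sheaves\\ and Stark's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the Weil-étale Euler characteristic of $\ZZ$-constructible sheaves on a number ring, and the special value at $s=0$ of their $L$-functions, to maps of $K$-theory spectra. In degree $0$ the two maps agree by a theorem of A.~Morin. We compute their difference in every positive degree. They agree in all degrees if and only if Stark's ratios are algebraic numbers: degrees $1$ modulo $4$ detect the absolute values of these ratios, and degrees $3$ modulo $4$ their arguments. With finite coefficients the comparison also detects Steinitz classes. We prove no new case of Stark's conjecture.
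\end{abstract}

\tableofcontents

\section{Introduction}

According to Lichtenbaum \cite{Lic}, the leading term at $s=0$ of the zeta function of an arithmetic scheme should be the Euler characteristic of a Weil-étale cohomology. B.~Morin \cite{BMor} built the expected complex from Artin--Verdier duality, under a finite generation hypothesis. After work of Tran \cite{Tran} and Geisser--Suzuki \cite{GS}, A.~Morin \cite{AMor} proved the special value formula in dimension $1$ with arbitrary $\ZZ$-constructible coefficients.

Both sides of this formula are multiplicative in short exact sequences, so it is an equality of two homomorphisms on a Grothendieck group. It only involves the product of the Artin $L$-values over a Galois orbit of characters. The individual values are the subject of Stark's conjecture, and they are usually isolated by enlarging the ring of coefficients, as in \cite{BF}. We show that Weil-étale cohomology already sees them with coefficients in $\ZZ$, once the Grothendieck group is replaced by the higher $K$-groups.

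Let $K$ be a number field and $U=\Spec(\cO_{K,S})$, with $S$ a finite set of places containing the archimedean ones. Let $\cC$ be the stable $\infty$-category of bounded complexes on $U_{et}$ with $\ZZ$-constructible cohomology. In \cite{AMor} the Weil-étale complex is defined for two classes of sheaves, called big and tiny. In order to apply $K$-theory we first extend it, in section \ref{s:complex}.

\begin{introthm}\label{A}
There is an exact functor $W=R\Gamma_{W,c}(U,-):\cC\to\Perf(\ZZ)$ and a fiber sequence of functors
\[
R\Hom(R\Hom_U(-,\GG_m),\QQ[-3])\to R\Gamma_c(U,-)\to W
\]
which on big or tiny sheaves is the triangle of \cite[Theorem A]{AMor}.
\end{introthm}

Write $\KK$ for connective algebraic $K$-theory, and put $\KK(\ZZ,k)=\fib(\KK(\ZZ)\to\KK(k))$ for a field $k$ of characteristic $0$. Let $\partial:\Omega\KK(k)\to\KK(\ZZ,k)$ be the canonical map. Thus $\KK_0(\ZZ,\CC)=\CC^\times/\{\pm1\}$ and $\KK_1(\ZZ,\CC)=\KK_2(\CC)$. In section \ref{s:euler} we construct two maps of spectra
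\[
\chi,\ L:\KK(\cC)\longrightarrow\KK(\ZZ,\CC),
\]
the first from $W$ and the regulator, the second from leading terms of Artin $L$-functions. We denote by $\chi_n$ and $L_n$ their effect on $\pi_n$. The equality $\chi_0=L_0$ is \cite[Theorem C]{AMor}, read up to sign.

Fix $\Qb\subset\CC$. For an irreducible Artin representation $\rho$ of $G_K$ over $\Qb$, let
\[
a(\rho)=R(\rho)/L^\ast(\rho,0)\ \in\ \TT:=\CC^\times/\Qb^\times
\]
be the quotient of its Stark regulator by its leading term at $s=0$. Stark's conjecture \cite[I.5]{Tate} asserts that these quotients are algebraic and Galois equivariant. The first assertion says that $a(\rho)$ is trivial. The multiplicity of $\rho$ in the generic stalk is an exact functor $M_\rho:\cC\to\Perf(\Qb)$. We prove in section \ref{s:main}:

\begin{introthm}\label{B}
If $n\geq2$ is even, then $\chi_n=L_n=0$. If $n$ is odd and $\xi\in\KK_n(\cC)$, then $\chi_n(\xi)-L_n(\xi)$ is the image of
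\[
\sum_\rho a(\rho)\otimes M_\rho(\xi)
\]
under a canonical injection $\TT\otimes\KK_n(\Qb)\hookrightarrow\KK_n(\ZZ,\CC)$.
\end{introthm}

Our main theorem follows from this computation.

\begin{introthm}[Higher special value formula]\label{C}
\begin{enumerate}[label=\alph*.]
\item[]
\item Fix $n\equiv1\pmod4$ with $n\geq5$. Then $\chi_n=L_n$ if and only if $|a(\rho)|$ is algebraic for every $\rho$. This is also equivalent to the equality of $\chi_1$ and $L_1$ on the classes of automorphisms of $\ZZ$-constructible sheaves.
\item Fix $n\equiv3\pmod4$. Then $\chi_n=L_n$ if and only if $a(\rho)/|a(\rho)|$ is algebraic for every $\rho$.
\item One has $\chi_n=L_n$ for all $n$ if and only if this holds for $n=1$ and $n=3$, if and only if all Stark ratios over $K$ are algebraic.
\end{enumerate}
\end{introthm}

\begin{introcor}\label{D}
Let $\cC'\subset\cC$ consist of the complexes such that every irreducible constituent of the generic stalks has rational character or, when $K$ is $\QQ$ or imaginary quadratic, has dimension $1$. Then $\chi_n=L_n$ on $\KK_n(\cC')$ for all $n$. For $U=\Spec(\ZZ)$ and $n=3$, this common map is non-zero.
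\end{introcor}

Agreement on homotopy groups does not make two maps of spectra homotopic. The next obstruction is an ideal class of the kind studied by Chinburg \cite{Chin}. It is described in section \ref{s:finite}.

\begin{introthm}\label{E}
Let $p$ be an odd prime, $\omega$ the mod $p$ cyclotomic character and $F$ a $\ZZ$-constructible sheaf of $\ZZ[\zeta_p]$-modules. Put
\[
\Omega(F)=\sum_i(-1)^i[H^i_{W,c}(U,F)]\in\Cl(\ZZ[\zeta_p]).
\]
If $\chi$ and $L$ agree on $\KK_{2m}(\cC;\ZZ/p)$ for some $m\geq1$, then the $\omega^{-m}$-component of $\Omega(F)$ in $\Cl(\ZZ[\zeta_p])/p$ vanishes. In particular, if $\chi$ and $L$ are homotopic, then $\Omega(F)$ is divisible by $p$.
\end{introthm}

These results fall short of an unconditional formula in all degrees. Theorem \ref{C} shows that such a formula is exactly as hard as the algebraicity part of Stark's conjecture, and Corollary \ref{D} rests on known cases of that conjecture. We say nothing about schemes of dimension greater than $1$.

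The idea of lifting zeta functions to maps of $K$-theory spectra is not ours; over finite fields see \cite{CWZ}. The spectrum $\KK(\ZZ,\mathbb{R})$ appears, up to a shift, in Clausen's work on Artin maps \cite{Cla}, and Braunling \cite{Bra} related its equivariant version to the conjectures of \cite{BF}.

\section{\'Etale cohomology with compact support}\label{s:etale}

We use the complex
\[
R\Gamma_c(U,F)=\fib\Big(R\Gamma(U,F)\to\prod_{v\in S}R\Gamma(K_v,F)\Big)
\]
of \cite[\S2]{AMor}, with no Tate modification at the archimedean places. Define exact functors on $\cC$ by
\begin{gather*}
A(F)=R\Gamma_c(U,F)\otimes\QQ,\qquad B(F)=R\Hom(R\Hom_U(F,\GG_m),\QQ[-1]),\\
E(F)=R\Hom(R\Hom_U(F,\GG_m),\QQ/\ZZ[-3]).
\end{gather*}
The trace $R\Gamma_c(U,\GG_m)\to\QQ/\ZZ[-3]$ gives a natural transformation $R\Gamma_c(U,-)\to E$.

\begin{prop}[{\cite[II.3.1]{ADT}, \cite[\S\S2--4]{AMor}}]\label{recall}
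Let $F$ be a $\ZZ$-constructible sheaf.
\begin{enumerate}[label=\alph*.]
\item The group $H^i_c(U,F)$ is finitely generated for $i=0,1$, torsion of cofinite type for $i=2,3$, and zero otherwise. The group $\Ext^i_U(F,\GG_m)$ is finitely generated for $i=0,1$ and torsion for $i\geq2$.
\item The map $R\Gamma_c(U,F)\to E(F)$ is bijective on $H^2$ and $H^3$.
\item The regulator pairing induces an isomorphism $r:A_\CC\to B_\CC$ of functors on $\cC$.
\end{enumerate}
\end{prop}

In particular $A$ and $B$ take values in $\Perf(\QQ)$, and send sheaves to complexes in degrees $0$ and $1$.

\paragraph{Dévissage for constructible complexes}

We call \emph{blocks} the following stable subcategories of $\cC$. Each comes with a finite group $G$, a sheaf $\cR$ and a geometric point $x$.
\begin{itemize}
\item Let $j:V\hookrightarrow U$ be dense and open, and let $\pi:V'\to V$ be a connected étale Galois cover with group $G$. The \emph{generic block} consists of the complexes $j_!F$ such that the cohomology sheaves of $F$ are locally constant and $G_K$ acts on their rationalized stalks through $G$. Here $\cR=j_!\pi_\ast\ZZ$ and $x$ is the generic point.
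\item Let $i:v\hookrightarrow U$ be a closed point and $G$ a finite quotient of $G_v=\Gal(\kappa(v)^{sep}/\kappa(v))$. The \emph{closed block} consists of the complexes supported at $v$ such that $G_v$ acts on the rationalized cohomology through $G$. Here $\cR=i_\ast\ZZ[G]$ and $x$ lies over $v$.
\end{itemize}

\begin{lem}\label{devissage}
The group $\KK_n(\cC)$ is generated by the images of the groups $\KK_n(\cB)$, where $\cB$ runs through the blocks.
\end{lem}

\begin{proof}
Fix a generic block, and a closed block at each point of $U\setminus V$. Consider the complexes $F$ for which the outer terms of
\[
j_!j^\ast F\to F\to\bigoplus_{v\in U\setminus V}i_{v\ast}i_v^\ast F
\]
lie in the chosen blocks. They form a stable subcategory, and $\cC$ is the filtered union of these subcategories. The lemma follows from the additivity theorem and the commutation of $K$-theory with filtered colimits \cite{BGT}.
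\end{proof}

\begin{lem}\label{morita}
Let $\cB$ be a block, $k$ a field of characteristic $0$ and $\Phi:\cB\to\Perf(k)$ an exact functor. Then, naturally in $F$ and in $\Phi$,
\[
\Phi(F)\simeq\Phi(\cR)\otimes_{\QQ[G]}(F_x\otimes\QQ).
\]
\end{lem}

\begin{proof}
Let $\cB_\QQ$ be obtained from $\cB$ by rationalizing mapping spectra and adding direct summands. The functor $\Phi$ factors uniquely through $\cB_\QQ$. Torsion sheaves vanish there, and by Maschke's theorem every sheaf becomes a direct summand of a power of $\cR$. So $\cR$ generates $\cB_\QQ$.

The groups $H^i(V',\ZZ)$ are torsion for $i>0$ because $V'$ is normal \cite[II.2.10]{ADT}, and the same holds for the spectrum of a finite field. Hence the endomorphism spectrum of $\cR$ in $\cB_\QQ$ is the discrete ring $\QQ[G]^{op}$. The functor $F\mapsto R\Hom(\cR,F)\otimes\QQ=F_x\otimes\QQ$ is therefore an equivalence $\cB_\QQ\simeq\Perf(\QQ[G])$. An exact functor on this category is the tensor product with its value on $\QQ[G]$.
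\end{proof}

\section{The Weil-étale complex as an exact functor}\label{s:complex}

\subsection{A representability lemma}

We write $\map(P,F)$ for mapping spectra in $\cC$. The following is a form of Brown's representability argument.

\begin{lem}\label{brown}
There is a tower $\cdots\to P_2\to P_1$ of objects of $\cC^{\leq0}$ and an equivalence $\colim_n\map(P_n,-)\simeq B$ of functors from $\cC$ to spectra.
\end{lem}

\begin{proof}
There are countably many $\ZZ$-constructible sheaves up to isomorphism. Each has a left resolution by sheaves $\ZZ[V]$ with $V\to U$ étale of finite type, and the cohomology of such a $V$ with $\ZZ$-constructible coefficients is countable. So $\cC$ has countable $\Hom$ groups and countably many isomorphism classes. The groups $H^0B(F)$ are countable too.

Since $B$ sends sheaves to degrees $\geq0$, the map $H^0B(\tau^{\leq0}F)\to H^0B(F)$ is surjective for every $F\in\cC$. Starting from $P_1=0$, we build $P_n$ together with compatible classes $x_n\in H^0B(P_n)$, using two operations.
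\begin{itemize}
\item Given $y\in H^0B(F)$, put $P_{n+1}=P_n\oplus\tau^{\leq0}F$, and let $x_{n+1}$ be the sum of $x_n$ and a lift of $y$.
\item Given $m\leq n$ and a map $P_m\to F$ which kills $x_m$, put $P_{n+1}=\tau^{\leq0}\fib(P_n\to F)$, and let $x_{n+1}$ be a lift of $x_n$.
\end{itemize}
By countability, we can order the operations so that every such class and every such map is eventually treated. The $x_n$ then define a map $\colim_n\map(P_n,-)\to B$ which is bijective on $\pi_0$ at every object. Both functors are exact, so it is an equivalence.
\end{proof}

\subsection{Construction of the complex}

\begin{proof}[Proof of Theorem \ref{A}]
We must lift the canonical transformation $B[-2]\to E$ to $R\Gamma_c(U,-)$. Put
\[
N=R\Hom(\QQ,R\Gamma_c(U,-)),\qquad N'=R\Hom(\QQ,E),\qquad\Psi=\cofib(N\to N').
\]
As $B$ is $\QQ$-linear, the transformation factors through $N'$. It is enough to show that every transformation $B[-2]\to\Psi$ is null. These functors take values in $\mathscr{D}(\QQ)$, which is a full subcategory both of $\mathscr{D}(\ZZ)$ and of spectra, so we may compute in spectra.

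Let $F$ be a sheaf and $Y=\Ext^1(\QQ,\ZZ)$. There are exact sequences
\[
0\to\Ext^1(\QQ,H^{i-1}_c(U,F))\to H^iN(F)\to\Hom(\QQ,H^i_c(U,F))\to0.
\]
On the other hand $H^iN'(F)=\Hom(\QQ,H^iE(F))$, and this vanishes for $i\neq2,3$. By Proposition \ref{recall}, the right-hand term above is $H^iN'(F)$ for all $i$. The functor $\Ext^1(\QQ,-)$ kills torsion groups of cofinite type, and equals $-\otimes Y$ on finitely generated groups. Thus, naturally in $F$,
\begin{equation}\label{psi}
H^i\Psi(F)=H^iA(F)\otimes_\QQ Y,
\end{equation}
which vanishes for $i\neq0,1$.

By Lemma \ref{brown} and Yoneda's lemma, the group of transformations $B[-2]\to\Psi$ is $H^2(\lim_n\Psi(P_n))$. It is an extension of $\lim_nH^2\Psi(P_n)$ by $\lim^1_nH^1\Psi(P_n)$. Since $P_n\in\cC^{\leq0}$, equation \eqref{psi} gives
\[
H^2\Psi(P_n)=0,\qquad H^1\Psi(P_n)=H^1A(\mathcal{H}^0P_n)\otimes_\QQ Y.
\]
The spaces $H^1A(\mathcal{H}^0P_n)$ have finite dimension, so this tower satisfies the Mittag-Leffler condition. Hence the group vanishes, and a lift $\beta:B[-2]\to R\Gamma_c(U,-)$ exists.

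Put $W=\cofib(\beta)$. For a sheaf $F$ and $i=2,3$, the map $H^i(\beta_F)$ is
\[
\Hom(\Ext^{3-i}_U(F,\GG_m),\QQ)\to\Hom(\Ext^{3-i}_U(F,\GG_m),\QQ/\ZZ).
\]
Its kernel is finitely generated and its cokernel is finite. So $W(F)$ is perfect for sheaves, and then for all of $\cC$ by exactness. For a big or tiny sheaf, $\beta_F$ is determined by its effect on cohomology \cite[\S3.1]{AMor}, so we recover the triangle constructed there.
\end{proof}

\section{The higher Euler characteristic}\label{s:euler}

\subsection{Construction}

An exact functor and the map it induces on $K$-theory are denoted by the same letter. Let $M:\cC\to\Perf(\CC)$ be exact and $z\in\CC^\times$. Multiplication by $z$ is an automorphism of $M$, and so defines a map
\[
z\cdot M:\KK(\cC)\to\Omega\KK(\CC).
\]
On homotopy groups it is $M$ followed by the product with $z\in\KK_1(\CC)$.

Theorem \ref{A} gives a fiber sequence $A\to W_\QQ\to B[-1]$. By additivity we get a homotopy
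\begin{equation}\label{add}
W_\QQ\simeq A-B
\end{equation}
of maps $\KK(\cC)\to\KK(\QQ)$. Together with $r:A_\CC\simeq B_\CC$, it trivializes the map $W_\CC$, and so lifts $W$ to $\KK(\ZZ,\CC)$. On $\pi_0$, this lift records the position of the lattice $\det_\ZZ W(F)$ in the trivialized line $\det_\CC W(F)_\CC$. For big and tiny sheaves, which generate $\KK_0(\cC)$, this is how the Euler characteristic $\chi_U(F)$ is defined in \cite[\S6.1]{AMor}.

\begin{defi}
The higher Euler characteristic $\chi:\KK(\cC)\to\KK(\ZZ,\CC)$ is this lift, with its sign normalized so that $\chi_0([F])=\chi_U(F)$.
\end{defi}

\subsection{The $L$-function of a class in $K$-theory}

Euler factors are formed with the geometric Frobenius. This changes nothing for the $L$-function of a $\ZZ$-constructible sheaf, whose stalks have rational characters.

For an irreducible Artin representation $\rho$, let $L(\rho,s)$ be its $L$-function without the factors at $S$, and put
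\[
M_\rho(F)=R\Hom_{\Qb[G_K]}(\rho,F_\eta\otimes\Qb),
\]
computed in discrete modules, where $F_\eta$ is the generic stalk. For a closed point $v\in U$ and a character $\psi$ of $G_v$ of finite order, let $L(\psi,s)$ be its Euler factor, and put
\[
M_\psi(F)=R\Hom_{\Qb[G_v]}\big(\psi,\fib(F_v\otimes\Qb\to(F_\eta\otimes\Qb)^{I_v})\big).
\]
Let $\alpha$ run through all these $\rho$ and $\psi$. For a given $F$, almost all the $M_\alpha(F)$ vanish, and
\[
L_U(F,s)=\prod_\alpha L(\alpha,s)^{m_\alpha},
\]
where $m_\alpha$ is the Euler characteristic of $M_\alpha(F)$.

\begin{defi}
Let $L^\ast(\alpha,0)$ act on the summand $M_\alpha\otimes\CC$ of the exact functor $\bigoplus_\alpha M_\alpha\otimes\CC$. This automorphism defines
\[
L=\partial\circ\sum_\alpha L^\ast(\alpha,0)\cdot M_\alpha:\KK(\cC)\to\KK(\ZZ,\CC).
\]
\end{defi}

Then $L_0([F])=\pm L_U^\ast(F,0)$, and $\chi_0=L_0$ by \cite[Theorem C]{AMor}.

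\subsection{Computations}

Let $\cB$ be a block. For an irreducible representation $\rho$ of $G$, put $N_\rho(F)=\Hom_G(\rho,F_x\otimes\Qb)$. We attach to $\rho$ a regulator $R_\cB(\rho)$ and a leading term $L^\ast_\cB(\rho)$.

Suppose first that $\cB$ is generic, with $V=\Spec(\cO_{K,\Sigma})$. Let $X$ be the group of divisors of degree $0$ on the set of places of $V'$ above $\Sigma$. Let $\lambda:\cO(V')^\times\otimes\CC\to X\otimes\CC$ be Dirichlet's isomorphism, and choose a $G$-isomorphism $f:X\otimes\QQ\to\cO(V')^\times\otimes\QQ$. Put
\[
R_\cB(\rho)=\det\big(\lambda\circ f\mid\Hom_G(\rho,X\otimes\CC)\big),
\]
and let $L^\ast_\cB(\rho)$ be the leading term at $0$ of the $L$-function without the factors at $\Sigma$. In the conventions of \cite{Tate}, these are the regulator and the leading term of the contragredient of $\rho$. The class $a(\rho)\in\TT$ of their quotient does not depend on $f$, $\Sigma$ or $V'$ \cite[I.6--7]{Tate}, and $a(\bar\rho)=\overline{a(\rho)}$.

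Suppose next that $\cB$ is closed. Put $R_\cB(1)=1/\log N(v)$ and $R_\cB(\psi)=1$ for $\psi\neq1$, and let $L^\ast_\cB(\psi)=L^\ast(\psi,0)$. In this case the quotients $R_\cB/L^\ast_\cB$ are algebraic.

\begin{prop}\label{block}
Let $\iota:\KK(\ZZ,\QQ)\to\KK(\ZZ,\CC)$ be the natural map. There is a map $\chi':\KK(\cB)\to\KK(\ZZ,\QQ)$ such that, on $\KK(\cB)$,
\[
\chi\simeq\iota\circ\chi'+\partial\circ\sum_\rho R_\cB(\rho)\cdot N_\rho,
\qquad
L\simeq\partial\circ\sum_\rho L^\ast_\cB(\rho)\cdot N_\rho.
\]
\end{prop}

\begin{proof}
We use the description of the regulator in \cite[\S4.2]{AMor}. For a generic block,
\[
A(\cR)=\Hom(X,\QQ)[-1],\qquad B(\cR)=\Hom(\cO(V')^\times,\QQ)[-1],
\]
and $r$ is the transpose of $\lambda$. By Lemma \ref{morita}, the transpose of $f$ extends to an isomorphism $h:B\to A$ of functors on $\cB$. For a closed block, $A(\cR)$ and $B(\cR)$ are both $\QQ$ in degree $0$, with trivial action, and $r$ is multiplication by $-\log N(v)$. We then take $h=-1$.

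Using $h^{-1}$ in place of $r$ after \eqref{add} trivializes $W_\QQ$, and this defines $\chi'$. The two trivializations of $W_\CC$ differ by the loop given by the automorphism $h\circ r$ of $A_\CC$. By Lemma \ref{morita},
\[
A_\CC\simeq\bigoplus_\rho A_\rho\otimes N_\rho,\qquad A_\rho=A(\cR)\otimes_{\QQ[G]}\rho_\CC,
\]
and $h\circ r$ acts through the factors $A_\rho$. The class in $\KK_1(\CC)$ of an automorphism of a perfect complex is its alternating determinant. The determinant of $h\circ r$ on $H^1(A_\rho)$, divided by its determinant on $H^0(A_\rho)$, is $R_\cB(\rho)$. Indeed, in the generic case $H^1(A_\rho)$ is dual to $\Hom_G(\rho,X\otimes\CC)$.

This proves the first formula up to a sign in front of the sum, which depends only on conventions. The sign is $+$, because $\chi_U(i_\ast\ZZ)=1/\log N(v)$ by \cite[\S6.2]{AMor}.

The second formula is the definition of $L$ if $\cB$ is closed. On a generic block we have $M_\rho=N_\rho$, and $M_\psi=0$ at the points of $V$. At a point $v\in U\setminus V$ we have
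\[
M_\psi=\bigoplus_\rho\Hom_{G_v}(\psi,\rho^{I_v})\otimes N_\rho[-1].
\]
These terms remove the Euler factor at $v$ from $L^\ast(\rho,0)$.
\end{proof}

\section{The higher special value theorem}\label{s:main}

\subsection{The defect of the formula}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{devissage}, we may assume that $\xi$ comes from a block $\cB$. By Lemma \ref{vanish}, the map $\iota$ is zero on $\pi_n$ for $n\geq1$. So Proposition \ref{block} gives
\begin{equation}\label{explicit}
\chi_n(\xi)=\partial\sum_\rho R_\cB(\rho)\cdot N_\rho(\xi),\qquad
L_n(\xi)=\partial\sum_\rho L^\ast_\cB(\rho)\cdot N_\rho(\xi),
\end{equation}
with $N_\rho(\xi)\in\KK_n(\Qb)$. If $n$ is even, this group is zero.

If $n$ is odd, the difference is the image of $\sum(R_\cB(\rho)/L^\ast_\cB(\rho))\otimes N_\rho(\xi)$ under the injection of Lemma \ref{inject}. For a generic block this is the asserted formula. For a closed block the difference vanishes, since the quotients are algebraic. So does the asserted expression, since the generic stalk is zero.
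\end{proof}

\begin{rmk}
\begin{itemize}
\item[]
\item By \eqref{explicit}, the maps $\chi_n$ do not depend on the choice of the lift $\beta$.
\item For an automorphism $\varphi$ of a sheaf $F$ in a generic block, the equality $\chi_1=L_1$ is the following identity of Steinberg symbols in $\KK_2(\CC)$:
\[
\prod_\rho\{R_\cB(\rho),\det(\varphi\mid M_\rho F)\}=\prod_\rho\{L^\ast_\cB(\rho),\det(\varphi\mid M_\rho F)\}.
\]
\end{itemize}
\end{rmk}

\subsection{Absolute values and arguments}

Let $k\subset\Qb$ be an abelian number field, with Galois group $\Delta$ and complex conjugation $c\in\Delta$, possibly trivial. Let $n=2m-1$ and $\varepsilon=(-1)^{m-1}$. For $n\geq3$, Borel's regulator \cite{Borel} identifies $\KK_n(\cO_k)\otimes\mathbb{R}=\KK_n(k)\otimes\mathbb{R}$ with the space of real functions on the embeddings of $k$ which have parity $\varepsilon$ under conjugation. Hence
\begin{equation}\label{borel}
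\KK_n(\cO_k)_\QQ\simeq(1+\varepsilon c)\,\QQ[\Delta]\qquad(n\geq3).
\end{equation}
For $n=1$, Dirichlet's theorem gives the same module with its trivial summand removed.

\begin{proof}[Proof of Theorem \ref{C}]
We write the $\QQ$-vector space $\TT$ additively, and put $a^\pm(\rho)=a(\rho)\pm a(\bar\rho)$. Then $a^+(\rho)=0$ means that $|a(\rho)|$ is algebraic, and $a^-(\rho)=0$ means that $a(\rho)/|a(\rho)|$ is algebraic.

Fix $\rho$, and let $k$ be the field generated by its character. For $\sigma\in\Gal(\Qb/\QQ)$ we have $M_{\rho^\sigma}(\xi)=\sigma M_\rho(\xi)$. So the image $y$ of $M_\rho(\xi)$ in $\KK_n(\Qb)_\QQ$ lies in $\KK_n(k)_\QQ$. The Galois orbit of $\rho$ contributes to Theorem \ref{B} the term
\begin{equation}\label{orbit}
\sum_{\sigma\in\Delta}a(\rho^\sigma)\otimes\sigma y.
\end{equation}
If $n\geq3$, then $cy=\varepsilon y$ by \eqref{borel}. This also holds if $n=1$ and $\xi$ is the class of an automorphism of a sheaf: the automorphism preserves a lattice in the generic stalk, so $y$ is a unit. In these cases \eqref{orbit} equals $\frac12\sum_\sigma a^\varepsilon(\rho^\sigma)\otimes\sigma y$. This proves that the conditions in a.\ and b.\ are sufficient.

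Conversely, assume the formula in degree $n$, only for automorphisms if $n=1$. Realize $\rho$ over a finite extension $k'$ of $k$, and choose a stable $\cO_{k'}$-lattice. Let $F$ be the extension by zero of the corresponding locally constant sheaf on a dense open subset of $U$. The exact functor $P\mapsto F\otimes_{\cO_k}P$ sends $y\in\KK_n(\cO_k)$ to a class $\xi$ with
\[
M_{\rho^\sigma}(\xi)=[k':k]\,\sigma y,
\]
and with $M_{\rho'}(\xi)=0$ when $\rho'$ is not conjugate to $\rho$. For $n=1$ it is the class of an automorphism of $F$. By Theorem \ref{B}, the sum \eqref{orbit} vanishes for all $y\in\KK_n(\cO_k)_\QQ$.

Let $t:\TT\to\QQ$ be a linear form. We have shown that $\theta=\sum_\sigma t(a(\rho^\sigma))\,\sigma$ annihilates $\KK_n(\cO_k)_\QQ$. If $n\geq3$, then \eqref{borel} gives $(1+\varepsilon c)\theta=0$. If $n=1$, we find that $(1+c)\theta$ is a multiple of $\sum_\sigma\sigma$. But $\chi_0([F])=L_0([F])$, so $\sum_\sigma a(\rho^\sigma)=0$ by Proposition \ref{block}. Thus $\theta$ has augmentation $0$, and again $(1+c)\theta=0$. As $t$ is arbitrary, $a^\varepsilon(\rho)=0$. This proves a.\ and b.

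Finally, the formulas in degrees $1$ and $3$ give $a^+=a^-=0$, hence $a=0$. If $a=0$, the formula holds in every positive degree by Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Stark's conjecture is known for characters with rational values \cite[II.6]{Tate}, and for abelian characters of $\QQ$ and of imaginary quadratic fields \cite{Stark}. The first assertion therefore follows from Theorem \ref{B}.

For the second, let $\rho$ be a cubic character of conductor $7$, and let $F$ be the associated sheaf of $\ZZ[\zeta_3]$-modules on $\Spec(\ZZ[1/7])$, extended by zero. Take $y\in\KK_3(\ZZ[\zeta_3])$ of infinite order, and let $\xi$ be its image in $\KK_3(\cC')$. By \eqref{explicit} and \eqref{borel}, $\chi_3(\xi)$ is the image of $(R_\cB(\rho)/R_\cB(\bar\rho))\otimes y$.

Let $l_0,l_1,l_2$ be the logarithms of the absolute values of the conjugates of a unit $u\neq\pm1$ of $\QQ(\zeta_7)^+$. Their sum is zero, and $l_0,l_1$ are linearly independent over $\QQ$. Up to algebraic factors and up to order, the two regulators are
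\[
l_0+\zeta_3l_1+\zeta_3^2l_2\qquad\text{and}\qquad l_0+\zeta_3^2l_1+\zeta_3l_2.
\]
Their quotient is a non-constant fractional linear function of $l_0/l_1$ with algebraic coefficients. It is transcendental by the Gelfond--Schneider theorem. By Lemma \ref{inject}, $\chi_3(\xi)\neq0$.
\end{proof}

\section{Finite coefficients and Steinitz classes}\label{s:finite}

With finite coefficients the term $\iota\circ\chi'$ of Proposition \ref{block} can no longer be discarded, and the integral structure of $W$ intervenes.

\begin{proof}[Proof of Theorem \ref{E}]
Put $\cO=\ZZ[\zeta_p]$ and $\Delta=\Gal(\QQ(\zeta_p)/\QQ)$. The class $\Omega=\Omega(F)\in\KK_0(\cO)$ has rank $0$ because $A_\CC\simeq B_\CC$, so it does lie in $\Cl(\cO)$.

The exact functor $P\mapsto W(F\otimes_\cO P)$ on $\Perf(\cO)$ is the tensor product with $W(F)$. Filter this bimodule by its truncations and apply additivity. The induced map $\KK(\cO)\to\KK(\ZZ)$ is then $y\mapsto\mathrm{Nm}(\Omega\cdot y)$, where $\mathrm{Nm}$ is the transfer.

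The composite of $\chi$ with $\KK(\ZZ,\CC)\to\KK(\ZZ)$ is $\pm W$, while that of $L$ is null. Let $b\in\KK_2(\cO;\ZZ/p)$ be the Bott element. The hypothesis gives $\mathrm{Nm}(\Omega\cdot b^m)=0$. Now restrict to $\cO[1/p]$, which is étale and Galois over $\ZZ[1/p]$. Since $\sigma b=\omega(\sigma)b$, we obtain
\[
\Big(\sum_{\sigma\in\Delta}\omega(\sigma)^m\,\sigma\Omega\Big)\cdot b^m=0\qquad\text{in }\KK_{2m}(\cO[1/p];\ZZ/p).
\]
It remains to see that multiplication by $b^m$ is injective on $\Cl(\cO)/p=\mathrm{Pic}(\cO[1/p])/p$. This group embeds in $H^2(\cO[1/p],\mu_p)$. The ring $\cO[1/p]$ has $p$-cohomological dimension $2$, so the spectral sequence of Dwyer and Friedlander \cite{DF} embeds $H^2(\cO[1/p],\mu_p)$ in $\KK_0^{et}(\cO[1/p];\ZZ/p)$. Finally, $b$ is invertible in étale $K$-theory.
\end{proof}

\appendix

\section{Some $K$-theory computations}

We use the following results, for which see \cite[Chapters IV--VI]{Kbook}. By Quillen, $\KK_n(\ZZ,\QQ)=\bigoplus_\ell\KK_n(\FF_\ell)$, and this group is zero for even $n\geq2$. By Soulé, the boundary map $\KK_{n+1}(\QQ)\to\bigoplus_\ell\KK_n(\FF_\ell)$ is surjective for odd $n$. In positive even degrees, the $K$-groups of a number field and of its ring of integers are torsion (Borel), and those of an algebraically closed field are uniquely divisible (Suslin). In particular $\KK_n(\Qb)=0$ for even $n\geq2$.

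\begin{lem}\label{vanish}
For $n\geq1$, the map $\iota:\KK_n(\ZZ,\QQ)\to\KK_n(\ZZ,\CC)$ is zero.
\end{lem}

\begin{proof}
For even $n$ the source vanishes. For odd $n$, every element of the source is $\partial z$ with $z\in\KK_{n+1}(\QQ)$, and the image of $z$ in $\KK_{n+1}(\Qb)$ is zero.
\end{proof}

\begin{lem}\label{inject}
For odd $n$, the rule $z\otimes y\mapsto\partial(z\cdot y)$ defines an injection $\TT\otimes\KK_n(\Qb)\to\KK_n(\ZZ,\CC)$.
\end{lem}

\begin{proof}
Since $\KK_{n+1}(\Qb)=0$, the map is well defined, and $\partial$ is injective on $\KK_{n+1}(\CC)$. The source is a $\QQ$-vector space. So a non-zero multiple of any element of the kernel can be written $\sum z_i\otimes y_i$, with the $z_i$ linearly independent in $\TT$.

The relation $\sum z_i\cdot y_i=0$ already holds in a finitely generated extension of $\Qb$ containing the $z_i$. This is the function field of a normal projective variety $Z$. For each prime divisor $D$ of $Z$, the residue along $D$ gives
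\[
\sum_i\mathrm{ord}_D(z_i)\,y_i=0\qquad\text{in }\KK_n(\Qb(D)).
\]
The same relation holds in $\KK_n(\Qb)$, which injects into $\KK_n(\Qb(D))$ by specialization. A function with trivial divisor is constant, so the divisors of the $z_i$ are linearly independent. Hence all the $y_i$ are torsion, and $\sum z_i\otimes y_i=0$.
\end{proof}

\end{document}
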